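# The Exact Complexity of Two-Clock Almost Divergent Weighted Timed Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Value Problem for two-clock weighted timed games is undecidable in general. Guilmant, Ouaknine, Vialard and Wuttke showed that it is decidable in 3-ExpTime for almost divergent games. We determine its exact complexity on that class: it is complete for alternating doubly exponential time with exponentially many alternations. In particular, it lies in 2-ExpSpace and is 2-NExpTime-hard. With unary constants, it is complete for alternating exponential time with polynomially many alternations.

The upper bounds hold for a larger class: it suffices that no region cycle has a non-zero weight strictly between −1 and 1. The lower bounds hold for divergent games with non-negative weights and, in the unary case, for acyclic games.

## 1 Introduction

A weighted timed game (WTG) is played on a timed automaton [2] in which waiting and moving both have a cost. Player Min wants to reach a goal cheaply, and Max opposes her. The *Value Problem* asks whether the infimum of the costs that Min can guarantee is at most a given rational number.

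The problem is decidable with one clock [7, 17] and undecidable with three [6]. The value cannot be approximated in general [13], although it can under a time bound [19]. Decidability is also obtained by restricting cycles. *Divergent* games, whose cycles have weights bounded away from 0, are decidable with any number of clocks [5, 8]. *Almost divergent* games also allow cycles of weight exactly 0, and are undecidable with three clocks [6].

Guilmant, Ouaknine, Vialard and Wuttke [14] treated the two-clock case. They proved undecidability in general and, extending [18], gave a 3-ExpTime algorithm for almost divergent games. The known lower bound for these games is ExpTime-hardness, inherited from unweighted reachability [15].

Almost divergence forbids small non-zero cycles. It also forbids a strongly connected component from containing cycles of both signs. We drop the second requirement and call the resulting games *0-isolated*, a term taken from the work of Busatto-Gaston, Monmege and Reynier.

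Let AExp(poly) be the class of problems solvable by an alternating machine in time $2^{p(n)}$ with $p(n)$ alternations, for some polynomial $p$. Let A2Exp(exp) be the class for time $2^{2^{p(n)}}$ and $2^{p(n)}$ alternations. Both classes are closed under complement, and
$$\text{NExpTime}\subseteq\text{AExp(poly)}\subseteq\text{ExpSpace},\qquad \text{2-NExpTime}\subseteq\text{A2Exp(exp)}\subseteq\text{2-ExpSpace}.$$

| Two-clock games | Previous bound | Binary constants | Unary constants |
|---|---|---|---|
| Divergent | 3-ExpTime [8] | **A2Exp(exp)-complete** | **AExp(poly)-complete** |
| Almost divergent | 3-ExpTime [14] | **A2Exp(exp)-complete** | **AExp(poly)-complete** |
| 0-isolated | none | **A2Exp(exp)-complete** | **AExp(poly)-complete** |
| Unrestricted | undecidable [14] | | |

*Figure 1: The Value Problem with two clocks and integer weights. Bold entries are proved here.*

### Contributions

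Write $\|\mathcal G\|$ for the size of a game $\mathcal G$ with its guard constants and weights in unary.

**Theorem 1.** *The Value Problem for 0-isolated two-clock WTGs is in A2Exp(exp), and in AExp(poly) when constants are in unary. The value is infinite or a rational number with at most $2^{\mathrm{poly}(\|\mathcal G\|)}$ bits, and it can be computed in space $2^{\mathrm{poly}(\|\mathcal G\|)}$.*

**Theorem 2.** *For two-clock WTGs with non-negative weights and bounded clocks, the Value Problem is A2Exp(exp)-hard on divergent games. It is AExp(poly)-hard on acyclic games with unary constants.*

Theorem 1 does not assume bounded clocks. It fails without 0-isolation [14], and it fails with a third clock [6]. Fearnley, Ibsen-Jensen and Savani [10] proved that acyclic one-clock games are PSpace-complete and asked whether the upper bound extends to more clocks. By Theorem 2 it does not, unless PSpace = AExp(poly).

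Theorem 2 also bears on an earlier claim. A singly exponential bound for games of bounded depth with non-negative weights is stated in [1]. A 2-ExpTime bound for divergent games with non-negative weights is derived from it in [8, Table 1]. For the exact Value Problem of turn-based games, these bounds would imply NExpTime = ExpTime and 2-NExpTime = 2-ExpTime, respectively. Remark 9 shows unconditionally that acyclic value functions can have doubly exponentially many pieces.

Several tools come from earlier work. Kernels and unfolding come from [6, 8], and corners from [4]. The circular clock difference, and the way it varies inside a kernel, come from [14, 18]. Our lower bound combines punishment modules in the style of [6, 14], repeated squaring as in [12], and circuits over sets of numbers as in [16].

## 2 Definitions

A **two-clock WTG** has clocks $x,y$ and finitely many locations. Each location belongs to Min or Max, and some are **goals**. A transition $t:\ell\xrightarrow{C,X}\ell'$ has a guard $C$, which is a conjunction of comparisons between a clock and a natural number, and a set $X$ of clocks to reset. Locations and transitions have integer weights $w$. The weight of a location is also called its **rate**.

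At a configuration $(\ell,\nu)$, with $\nu\in\mathbb R_{\ge0}^2$, the owner of $\ell$ picks a delay $d\geq0$ and a transition $t$ with $\nu+d\models C$. This **move** leads to $(\ell',(\nu+d)[X:=0])$ and has weight $d\,w(\ell)+w(t)$. A play that reaches a goal stops there, and its weight is the sum of the weights of its moves. An infinite play has weight $+\infty$. A player who cannot move loses: the weight is $+\infty$ if Min is stuck and $-\infty$ if Max is. This agrees with the way deadlocks are removed in [14].

The **value** $\mathsf{Val}$ of a configuration is the infimum over Min's strategies of the supremum over Max's strategies of the weight. The value of the game is that of $(\ell_0,\mathbf 0)$, for a given initial location $\ell_0$.

For a function $V$ from configurations to $[-\infty,+\infty]$, define $\mathcal F(V)$ to be $0$ at goals. Elsewhere it is the infimum (for Min) or supremum (for Max), over all moves, of the weight of the move plus $V$ at its target. We use the following standard fact.

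**Lemma 3.** *$\mathsf{Val}=\mathcal F(\mathsf{Val})$, and $V\le\mathcal F(V)$ implies $V\le\mathsf{Val}$.*

*Proof.* For the equality, split strategies at the first move. If $V\le \mathcal F(V)$ and $c<V(s)$, then from $s$ Max can keep the weight so far plus the current value of $V$ above $c$. Every resulting play has weight above $c$. ∎

A run is **cyclic** if it starts and ends in the same location and the same region [2].

**Definition 4.** A WTG is **0-isolated** if no cyclic run has weight in $(-1,0)\cup(0,1)$. It is **almost divergent** if, moreover, no strongly connected component of its region graph carries cyclic runs of both signs. It is **divergent** if, in addition, no non-empty cyclic run has weight $0$.

By **real addition** we mean the first-order theory of $(\mathbb R,+,<,1)$. Its definable sets are called **semilinear**. We use two published results.

- **(RA1)** Sentences of length $n$ can be decided by an alternating machine in time $2^{O(n)}$ with $O(n)$ alternations [3].
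- **(RA2)** The theory has quantifier elimination. A number defined by a formula of length $n$ is a rational with $2^{\mathrm{poly}(n)}$ bits, and it can be found in space $2^{\mathrm{poly}(n)}$ [11].

## 3 Hardness

### 3.1 Overview of the reduction

We use an intermediate language whose variables hold functions $\mathbb R\to\mathbb R$, all initially zero. There are four kinds of instruction, with rational parameters $a$ and $c$.

- **(I1)** $h(u):=au+c$, where $|a|,|c|\le1$.
- **(I2)** $h:=\min(f,g)$ or $h:=\max(f,g)$.
- **(I3)** $h(u):=\min_{|d|\le2}\max\big(f(u+d),\ g_1(u)+ad,\ g_2(u)-ad\big)$, where $0<a\le1$. The *dual form*, with $\min$ and $\max$ exchanged, is also allowed.
- **(I4)** $h(u):=\max_{v\in\mathbb R}\min\big(f(v),g(u+v)\big)$. This may be used only when $f,g$ take values in $[-1,0]$ and $f(v)=-1$ for $|v|\ge2$.

A **program** is a sequence of instructions and loops. A loop repeats a list of instructions a fixed positive number of times, written in binary. Loops are not nested.

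Every function computed by a program is 1-Lipschitz. In (I4) the maximum is attained with $|v|\le2$. The **denominator** of a program is the least common denominator of its parameters.

Section 3.2 turns programs into games. Sections 3.3 and 3.4 show that programs simulate alternating machines. Two clocks suffice because of (I4): from the valuation $(u,0)$, a delay $v$ leads to $(u+v,v)$, and the opponent decides which of the two numbers is kept.

### 3.2 From programs to games

**Proposition 5.** *Given a program with denominator $q$ and output variable $h$, one can compute in polynomial time an integer $c$ and a two-clock WTG of value $c+q\,h(0)$. The game is divergent, has bounded clocks, and has non-negative weights. If the program has no loops, the game is acyclic and its constants are polynomial in $q$ and the length of the program.*

*Proof.* We use rational weights and multiply them all by $q$ at the end. Let $T$ be the number of instructions executed, and let $h_t$ be the content of a variable $h$ after step $t$. Put
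$$R=3T+1,\quad P=4R,\quad Q=(T+1)P,\quad M=(T+1)(Q+2P),\quad C=4M+3 .$$
Unless stated otherwise, locations belong to Min and weights are $0$. Every guard includes $x\le M$ and $y\le M$.

Between modules the valuation is $(z,0)$, and we call $z$ the **register**. When a module leaves the valuation $(0,z)$ instead, play continues in a second copy of the game with the clocks exchanged. Guards containing $y=0$ compare the register with constants without letting time pass.

**Basic modules.** The module $\mathsf{Rot}(r_1,r_2,c)$ has two locations, of rates $r_1$ and $r_2$. The first is left when $x=M$, resetting $x$. The second is left when $y=M-c$, resetting $y$. Entered with $(z+d,d)$, where $z\geq c$, the module ends with $(z-c,0)$ at cost
$$r_1(M-z-d)+r_2(z-c).$$
From it we obtain three operations on the register.

- $\mathsf{Sub}(c)=\mathsf{Rot}(0,0,c)$ subtracts $c$ at no cost.
- $\mathsf{Pay}(a)=\mathsf{Rot}(1,1+a,0)$, for $|a|\le1$, preserves $z$ and costs $M+az$.
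- $\mathsf{Mod}(N,\kappa)$ replaces $z$ by $z\bmod N$ and costs $\kappa\lfloor z/N\rfloor$. It goes through the numbers $2^iN\le M$ in decreasing order. Whenever $z\ge2^iN$, it subtracts $2^iN$ and charges $2^i\kappa$. We write $\mathsf{Mod}(N)$ when $\kappa=0$.

**The invariant.** Add a line $0$, executed at step $0$, that assigns $0$ to every variable by (I1). The game has a location $(i,h)$ for each line $i$ and variable $h$. We prove the following by induction on $t$.

> $(*)$ If line $i$ is executed at step $t$ and $|u|\le R-3t$, then $(i,h)$ with register $tP+R+u$ has value $(t+1)C+h_t(u)$.

To **call** a variable $g$ from line $i$ is to apply $\mathsf{Sub}(P)$ and move to $(i',g)$, where $i'$ is the line executed at step $t-1$. Here $i'=i-1$, unless $i$ begins a loop and this is not its first iteration. In that case $i'$ is the last line of the loop. One test on the register separates the two cases.

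Each call has a transition whose weight raises the constant part of the cost of the module to exactly $C$. This weight will always be at least $1$. By induction, a call with register $tP+R+u'$, where $|u'|\le R-3t+3$, together with that constant part, is worth $(t+1)C+g_{t-1}(u')$. We omit the index $t-1$ below.

If line $i$ does not assign $h$, then $(i,h)$ calls $h$. Otherwise there are four cases.

**Module (I1).** Apply $\mathsf{Mod}(P,C)$, which costs $tC$ and leaves $R+u$. Apply $\mathsf{Pay}(a)$, and go to the goal with weight $C+c-M-aR\ge0$. The total is $(t+1)C+au+c$.

**Module (I2).** Min or Max, as appropriate, chooses without delay between calling $f$ and calling $g$.

**Module (I3).** Apply $\mathsf{Sub}(2)$, giving $z=tP+R+u-2$, and then $\mathsf{Pay}(1)$. The first player is Min, or Max in the dual form. This player waits in a location of rate $1$. Control then passes to the opponent, whose location has rate $0$ if the opponent is Max and rate $2$ if the opponent is Min. Both locations are left under the guard $y\le4$.

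Let $d+2$ be the total delay, and let $e$ be the opponent's share of it. The valuation is $(z+d+2,d+2)$. The cost so far is $M+z+d+2\mp e$, where the sign is unfavourable to the opponent. The opponent chooses among three routes.

- Reset $y$, apply $\mathsf{Pay}(-1)$, and call $f$. Before the call, the register is $tP+R+u+d$ and the cost is $2M\mp e$.
- For $a'=a$ or $a'=-a$, apply $\mathsf{Rot}(1-a',0,0)$ and $\mathsf{Pay}(-a')$. Then call $g_1$ or $g_2$, respectively, using $\mathsf{Sub}(P-2)$ in place of $\mathsf{Sub}(P)$. Before the call, the register is $z$ and the cost is $(3-a')M+2a'+a'd\mp e$.

The routes are therefore worth $(t+1)C\mp e$ plus, respectively, $f(u+d)$, $g_1(u)+ad$ and $g_2(u)-ad$. Each of these three terms is 1-Lipschitz in $d$, so $e=0$ is optimal for the opponent. This gives $(*)$.

**Module (I4).** Let $z=tP+R+u$. Max waits at rate $0$, under the guard $y\le T(Q+P)+2R$. Min then holds a location of rate $(T+1)C$. If the total delay is $d$, the valuation is $(z+d,d)$. Min has four options.

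1. Reset $x$, apply $\mathsf{Mod}(Q+P)$, and go to the goal if the remainder is outside $[R-3,R+3]$.
2. Reset $y$, apply $\mathsf{Mod}(Q+2P)$, and go to the goal if the remainder exceeds $3R$.
3. Reset $x$, apply $\mathsf{Mod}(Q)$, and call $f$.
4. Reset $y$, apply $\mathsf{Mod}(Q+P)$ and $\mathsf{Sub}(R)$, and call $g$.

Options 1 and 2 cost nothing, and Min is stuck if their test fails. Say that $d$ is *correct* if $d=t(Q+P)+R+v$ with $|v|\le3$. For a correct $d$, both tests fail. Options 3 and 4 are then worth $(t+1)C+f(v)$ and $(t+1)C+g(u+v)$.

Conversely, suppose that $d$ satisfies Max's guard and both tests fail. Then $d=t'(Q+P)+R+v$ with $0\le t'\le T$ and $|v|\le3$, so
$$z+d=t'(Q+2P)+(t-t')P+(2R+u+v),\qquad R\le2R+u+v\le3R .$$
If $t'\neq t$, the remainder modulo $Q+2P$ is at least $P>3R$, and the second test would succeed. Hence $d$ is correct.

The value claimed in $(*)$ lies in $[0,(t+1)C]$. Min achieves at most this value by not waiting, and by using option 1 or 2 when $d$ is incorrect.

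Max achieves at least this value by choosing the correct delay for an optimal $v$ with $|v|\le2$. If Min then waits $e\ge1$, she pays at least $(T+1)C$. If she waits $e<1$, the delay stays correct. She then gains at most $e$ in $f$ or $g$, and she pays more than that for waiting. This proves $(*)$.

The initial location waits $TP+R$ time units, resets $y$, and moves to $(i,h)$ for the last line $i$. The value is then $(T+1)C+h_T(0)$. Every cycle of locations contains a call, so it has weight at least $1$. If there are no loops, there are no cycles. ∎

Max is never stuck in a reachable configuration of this game. Min's deadlocks can be removed, if desired, by adding transitions to the goal whose weight exceeds the value.

### 3.3 Computing with numbers and sets

A program **holds a function** $\varphi:[0,1]\to[-1,1]$ if two of its variables agree on $[0,1]$ with $\varphi$ and $-\varphi$. It **holds a set** $A\subseteq\mathbb R$ if $A=\{u:f(u)\ge0\}$ for one of its variables $f$. Such a set is closed. For $n\ge3$, let $\sigma_n(u)=u/(n-1)$.

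**Lemma 6.** *A constant number of instructions suffices to obtain the average of two held functions. If $\sigma_n$ is held, the same is true of the functions $u/(2n)$, $1/(2n)$ and $\sigma_{n^2}$.*

*Proof.* We describe the computation of each function. Its negative is obtained by the dual computation. For averages, use
$$\min_{|d|\le2}\max(-1,\ \varphi_1+d,\ \varphi_2-d)=(\varphi_1+\varphi_2)/2 .$$

Now let $\varphi$ take values in $[0,\frac12]$, and suppose that $a(\varphi(u)-u)$ is held, with $0<a\le1$. Let $f$ agree with $\sigma_n$ on $[0,1]$. For $u\in[0,1]$, instruction (I3) computes
$$\min_{|v-u|\le2}\max\big(f(v),\ a|v-\varphi(u)|\big)=\frac{\varphi(u)}{n-1+1/a}.$$
To see this, call the right-hand side $p$. Both terms equal $p$ at $v^*=(n-1)p\in[0,\frac12]$. For $v<v^*$, the second term is larger than $p$. For $v^*<v\le1$, the first is. For $v>1$, the second term exceeds $a/2\ge p$.

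Taking $a=1$ and $\varphi(u)=u/2$ or $\varphi(u)=1/2$ gives $u/(2n)$ and $1/(2n)$. Taking $a=\frac12$ and $\varphi=\sigma_n$ gives $\sigma_n/(n+1)=\sigma_{n^2}$. In the last case, $a(\varphi(u)-u)$ is obtained as an average. ∎

Sums and differences of sets are taken elementwise.

**Lemma 7.** *Suppose that $A$, $B$ and $\sigma_n$ are held, and let $s=1/n$. Each of the following sets can be obtained with a constant number of instructions.*

- *(a) $A\cup B$, $A\cap B$, and any closed interval with given rational endpoints in $[-1,1]$.*
- *(b) $B-A$ and $B+A$, if $A\subseteq[-1,1]$. Also $[0,\beta]$, if $A=\{\beta\}\subseteq[0,1]$.*
- *(c) $(1-s)A$, if $A\subseteq[0,1]$. Also $\{u\in[0,1]:su\in A\}$ and, for a given rational $1\le\kappa\le n$, the set $\{u\in[0,1]:(1+\kappa s)u\in A\}$.*
- *(d) $\{u\in[0,1]:[u,u+s]\subseteq A\}$.*
- *(e) $\{s\}$ and $[0,s]$. Also $sA$, if $A\subseteq s\mathbb Z\cap[0,1)$.*

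*Proof.* Let $f$ and $g$ represent $A$ and $B$.

(a) Use (I1) and (I2).

(b) Apply (I4) to $\max(-1,\min(f(u),0,1-u,1+u))$ and $\max(-1,\min(g,0))$. This gives $B-A$. Then $B+A=B-(\{0\}-A)$ and $[0,\beta]=[0,1]\cap(\{\beta\}-[0,1])$.

(c) Let $\varphi$ be held, with $|\varphi/a|\le2$. For $u\in[0,1]$,
$$\max_{|d|\le2}\min\big(f(u+d),\ ad-\varphi(u),\ \varphi(u)-ad\big)\ge0\iff u+\varphi(u)/a\in A .$$
Take $(\varphi,a)$ to be $(\sigma_n,1)$, then $((s-1)u/4,\ \frac14)$, then $(su/2,\ \frac1{2\kappa})$, and intersect with $[0,1]$. Lemma 6 provides these functions.

(d) For $u\in[0,1]$, the quantity $\min_{|d|\le2}\max(f(u+d),\ d/2-s/2,\ -d/2)$ is non-negative exactly when $(u,u+s)\subseteq A$. Since $A$ is closed, this is the required condition.

(e) We have $\{s\}=\{1\}-(1-s)\{1\}$, which gives $[0,s]$ and then $[0,s-s^2]=(1-s)[0,s]$. We claim that
$$sA=\big(A-(1-s)A\big)\cap[0,s-s^2].$$
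An element of $A-(1-s)A$ has the form $(p-p')+sp'$ with $p,p'\in A$. Here $p-p'\in s\mathbb Z$ and $sp'\in[0,s-s^2]$. So the element lies in $[0,s-s^2]$ exactly when $p=p'$. ∎

Fix a base $b\ge3$. For a set of digits $X\subseteq\{0,\dots,b-1\}$, let
$$D_m(X)=\Big\{\sum_{j=1}^m x_jb^{-j}: x_1,\dots,x_m\in X\Big\}.$$

**Corollary 8.** *For $m=2^k$, the set $D_m(X)$ and the function $\sigma_{b^m}$ are computed by $O(b)$ instructions followed by $k$ repetitions of a fixed loop body.*

*Proof.* Start with $D_1(X)$ and $\sigma_b$. Use $D_{2m}(X)=D_m(X)+b^{-m}D_m(X)$, together with Lemmas 6 and 7(e). ∎

**Remark 9.** Take $b=3$ and $X=\{0,1\}$, unroll the loop, and replace the output $f$ by $\min(f,0)$. By $(*)$, we obtain an acyclic two-clock game with non-negative weights and unary size polynomial in $k$. On one unit segment, its value function attains its maximum at exactly $2^{2^k}$ points. It therefore has at least that many affine pieces.

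### 3.4 Simulating an alternating machine

**Proposition 10.** *Let $\mathcal L\in$ A2Exp(exp). From a word $\omega$ one can compute in polynomial time a program with polynomially bounded denominator, whose output $f$ satisfies $f(0)=0$ if $\omega\in\mathcal L$ and $-1\le f(0)<0$ otherwise. If $\mathcal L\in$ AExp(poly), the program can be taken without loops.*

*Proof.* Choose a power of two $k\ge\max(2,|\omega|)$ such that the machine for $\mathcal L$ runs on $\omega$ in time $L=2^k$ with at most $k$ alternations. The number $k$ is exponential in $|\omega|$ in the first case and polynomial in the second. Let $m=2kL$. Listing the choices made in each phase of the computation gives
$$\omega\in\mathcal L\iff\exists z_1\forall z_2\cdots\exists z_{2k-1}\forall z_{2k}\in\{0,1\}^L:\ \mathcal V\text{ accepts }z_{2k}\cdots z_1 .$$
Here $\mathcal V$ is a deterministic one-tape machine with $\omega$ built in, of size polynomial in $|\omega|$. It recovers $k$ from the length of its input and replays the computation. It stays within its $m$ input cells and halts within $m^{c}$ steps, for a constant integer $c$. Put $S=m^{c+2}$.

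**Tableaux.** Number the symbols of the computation tableau of $\mathcal V$ by $1,\dots,\gamma-1$, with $\gamma$ even. The input bits $0,1$ receive the numbers $1,2$. There is a border symbol $\#$, and the number $0$ is reserved for padding.

Let $\Theta$ be the usual rule giving a cell from the three cells above it. Extend it by $\Theta(\cdot,0,\cdot)=\Theta(\cdot,\#,\cdot)=\#$, and let $\Theta(0,p,\cdot)$ be the input symbol $p$ marked with the initial state.

Given an input $\tau_1\cdots\tau_m$, set $\tau_j=0$ for $j\le0$ and
$$\tau_j=\Theta(\tau_{j-m-2},\tau_{j-m-1},\tau_{j-m})\qquad(j>m).\tag{1}$$
From position $m+1$ on, this sequence lists the successive configurations of $\mathcal V$, each preceded by $\#$. So $\mathcal V$ accepts exactly when no rejecting state occurs in $\tau_1\cdots\tau_S$.

Put $b=\gamma^4$, $\lambda=b^{-m}$ and $\kappa=\gamma+\gamma^2/b+\gamma^3/b^2$. Let $X_{\rm ok}$ be the set of non-zero symbols that do not contain a rejecting state. Consider a number $\tau=\sum_{j\le S}\tau_jb^{-j}\in D_S(X_{\rm ok})$, with $\tau_j=0$ for $j$ outside $1,\dots,S$. Then
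$$(1+\kappa\lambda)\tau=\sum_{j=1}^{2S}\big(\tau_j+\gamma\tau_{j-m}+\gamma^2\tau_{j-m-1}+\gamma^3\tau_{j-m-2}\big)b^{-j},$$
and there are no carries.

Let $X_{\rm rule}$ consist of the digits $p_0+\gamma p_1+\gamma^2p_2+\gamma^3p_3$, with $0\le p_i<\gamma$, such that $p_0=0$, or $p_1=0$, or $p_0=\Theta(p_3,p_2,p_1)$. Then
$$\mathit{Tab}=\{\tau\in D_S(X_{\rm ok}):(1+\kappa\lambda)\tau\in D_{2S}(X_{\rm rule})\}$$
is the set of $\tau\in D_S(X_{\rm ok})$ that satisfy (1) for $m<j\le S$.

The digits of such a $\tau$ after the $m$-th contribute an amount strictly between $0$ and $\lambda$. So the only multiple of $\lambda$ in $\tau-[0,\lambda]$ is the $m$-digit prefix of $\tau$. Let $X_{\rm even}$ be the set of even digits. It follows that
$$\mathit{Acc}=\Big(\big(\mathit{Tab}-[0,\lambda]-D_m(\{1\})\big)\cap D_m(\{0,1\})\Big)+D_m(X_{\rm even})$$
is the set of $m$-digit numbers whose digits, reduced modulo $2$, form a word accepted by $\mathcal V$.

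**Quantifiers.** Let $s=b^{-L}$, $G=s\mathbb Z\cap[0,1)$ and $\Lambda=\lambda\mathbb Z\cap[0,1)$. The last two are the sets $D_L$ and $D_m$ for the full set of digits. Define
$$
\begin{aligned}
\mathsf E(A)&=A-G,\\
\mathsf U(A)&=\big\{u\in[0,1]:[u,u+\lambda]\subseteq(A\cap\Lambda)-(1-\lambda)G+[0,\lambda s]\big\},\\
\mathsf S(A)&=\{u\in[0,1]:su\in A\}.
\end{aligned}
$$
Lemma 7 provides these operations. In particular, $[0,\lambda s]$ is obtained from $\lambda\{s\}$. Clearly $u\in\mathsf E(A)$ exactly when $u+d\in A$ for some $d\in G$.

**Claim.** *For $u\in\lambda\mathbb Z\cap[0,s)$, we have $u\in\mathsf U(A)$ exactly when $u+d\in A$ for all $d\in G$.*

*Proof of Claim.* Note that $u+G\subseteq\Lambda$. If $u+G\subseteq A$, then the set in the definition of $\mathsf U$ contains $u+\lambda d+[0,\lambda s]$ for every $d\in G$. These intervals cover $[u,u+\lambda]$.

Conversely, let $u\in\mathsf U(A)$ and $d\in G$. Write
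$$u+\lambda d+\lambda s/2=p-(1-\lambda)d'+\lambda e$$
with $p\in A\cap\Lambda$, $d'\in G$ and $e\in[0,s]$. Then
$$p-d'-u=\lambda\,(d-d'+s/2-e).$$
The left side is a multiple of $\lambda$, and the right side has absolute value less than $\lambda$. So both vanish. Thus $|d-d'|\le s/2$, which forces $d=d'$, and $u+d=p\in A$. ∎

Starting with $A=\mathit{Acc}$, repeat the assignment $A:=\mathsf S(\mathsf E(\mathsf S(\mathsf U(A))))$ a total of $k$ times. For $d_1,\dots,d_{2k}\in G$, put $u_0=0$ and $u_j=d_j+su_{j-1}$. Since $\lambda=s^{2k}$, each $su_{j-1}$ lies in $\lambda\mathbb Z\cap[0,s)$, so the Claim applies to it. At the end,
$$0\in A\iff\exists d_1\forall d_2\cdots\exists d_{2k-1}\forall d_{2k}\in G:\ u_{2k}\in\mathit{Acc}.$$
The digit blocks of $u_{2k}$ are $d_{2k},\dots,d_1$. Reduction modulo $2$ maps blocks of digits onto $\{0,1\}^L$. Hence $0\in A$ exactly when $\omega\in\mathcal L$. The output is the function representing $A$, truncated to $[-1,0]$.

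The program has $O(b)$ lines and a constant number of loops, each repeated $O(k)$ times. Its denominator is polynomial in $\gamma$. If $k$ is polynomial, we unroll the loops. ∎

### 3.5 Combining the constructions

*Proof of Theorem 2.* Let $f$ be the output of the program in Proposition 10. It remains to separate the two outcomes strictly from the threshold.

The game given by Proposition 5 has unary size polynomial in $k$. Apply the bit bound of Theorem 1 to it; the proof of that theorem does not use this section. We obtain a number $k'$, polynomial in $k$, such that either $f(0)=0$ or $f(0)\le-2^{-2^{k'}}$.

Extend the program by computing $\eta=1/(2b^{2^{k'}})$, using Corollary 8 and Lemma 6. Then compute $h(0)=(f(0)+\eta)/2$ by the averaging formula. This number is positive if $\omega\in\mathcal L$ and negative otherwise.

Proposition 5 now gives a game and a threshold $c$ such that $\mathsf{Val}\le c$ exactly when $\omega\notin\mathcal L$. For $\mathcal L\in$ AExp(poly), all loops can be unrolled, so the game is acyclic with polynomial constants. Both classes are closed under complement. ∎

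## 4 Interlude: cells and infinite values

From now on, $\mathcal G$ is a 0-isolated two-clock WTG, and "polynomial" means polynomial in $\|\mathcal G\|$.

### 4.1 Cells and arenas

The lines $x=i$, $y=i$ and $x-y=i$, for $i\in\mathbb Z$, cut $\mathbb R_{\ge0}^2$ into **cells**: integer points, open segments and open triangles. Each cell lies within a region, and resets map cells onto cells. If some point of a cell $r$ can reach a cell $r''$ by waiting, then every point of $r$ can, and every point of $r''$ is reached from $r$.

Let $K$ be the largest constant in a guard. Subtracting $1$ from a clock whose value is at least $K+2$ changes neither the region, nor the available moves, nor their weights. We make such subtractions after every move, so that valuations stay in $[0,K+2)^2$.

A **state** is a pair $(\ell,r)$, where $r$ is a cell in this square. An **edge** from $(\ell,r)$ consists of a transition from $\ell$ and a cell $r''$ that satisfies its guard and is reachable from $r$ by waiting. The edge determines a target state.

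An edge is **long** if $r''\subseteq[K+3,\infty)^2$, and **short** otherwise. There are polynomially many short edges. Moves along them have weight at most $W$ in absolute value, for a polynomial integer $W\ge1$.

An **arena** is a game on these states that uses only short edges. It may also have moves to two sinks, of values $+\infty$ and $-\infty$. Lemma 3 applies to arenas as well. Let $N$ bound the number of states, including the sinks, and put $B=3NW$.

Consider a path $\pi$ of an arena. Every valuation in its first cell starts a run following $\pi$, and every valuation in its last cell ends one. These runs form a convex set defined by linear constraints, on which the weight is affine.

If $\pi$ is a cycle, its weights therefore form an interval that avoids $(-1,0)\cup(0,1)$. So $\pi$ is of one of three types: a **zero-cycle** (all weights are $0$), **positive** (all are at least $1$), or **negative** (all are at most $-1$).

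### 4.2 Removing infinite values

**Lemma 11.** *On each state of an arena, the value is identically $+\infty$, identically $-\infty$, or contained in $[-B,B]$. The three cases can be distinguished in polynomial time.*

*Proof.* Let $Z$ be the set of states from which Min can force the play to a goal, to the sink $-\infty$, or to a state where Max is stuck. It is computed on the finite graph of states. The value is $+\infty$ outside $Z$ and at most $NW$ on $Z$. We restrict the arena to $Z$.

Build a finite game whose vertices are the pairs (state, corner of its cell). There are at most $3N$ of them. For each edge and each corner $v$ of its source, fix an integer delay that takes $v$ to a corner of $r''$. This gives an edge of the finite game, with an integer weight. Give goals a self-loop of weight $0$. Give the sink $-\infty$, and the states where Max is stuck, a self-loop of weight $-1$.

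A walk that avoids these self-loops satisfies the closure of the constraints of the underlying path. It is therefore a limit of runs following that path. In particular, a closed walk has the same sign as every run following the underlying cycle.

We use positional determinacy of mean-payoff games [9]. From any vertex, either Min has a positional strategy under which all reachable cycles are negative, or Max has one under which all reachable cycles are non-negative. The case can be decided in time polynomial in $N$ and $W$ [20]. Either strategy can be followed from any valuation of the state, by keeping the corner in memory. Also, by cutting at last visits, every walk splits into closed walks and fewer than $3N$ single edges.

In Max's case, every finite run inside $Z$ consistent with his strategy has weight at least $-B$, and he is never stuck or sent to the sink $-\infty$. So the value is at least $-B$.

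In Min's case, no goal is reached. Either the play ends with weight $-\infty$, or it is infinite. In a prefix of length $n$, some vertex occurs at least $n/(3N)$ times. The parts between consecutive occurrences weigh at most $-1$ each, and the two remaining parts weigh at most $B$ each. So the accumulated weight tends to $-\infty$. Min can finish at any time at an extra cost of at most $NW$, so the value is $-\infty$. ∎

**Lemma 12.** *In polynomial time, one can find all states of $\mathcal G$ of infinite value and build an arena on the other states with the same values. These values lie in $[-B,B]$.*

*Proof.* A move along a long edge can be lengthened or shortened by one time unit without changing its target configuration. Long edges are therefore useless, except at states of Min with negative rate and states of Max with positive rate. At such a state, call the family of long edges with a given target a *pump*.

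A pump of Min is worth $-\infty$ if its target has value below $+\infty$, and is worth $+\infty$ otherwise. A pump of Max is worth $-\infty$ if its target has value $-\infty$, and is worth $+\infty$ otherwise.

Start with the arena in which every pump is replaced by a move to the sink $+\infty$. Classify its states by Lemma 11. Redirect to the sink $-\infty$ every pump that the rule above now values at $-\infty$, and repeat. Values only decrease, so the process stops after polynomially many rounds.

By induction and Lemma 3, the values of each of these arenas are at least those of $\mathcal G$. The values of the last arena form a fixed point of the operator $\mathcal F$ of $\mathcal G$, so they equal those of $\mathcal G$.

Finally, delete the sinks and the states of infinite value. From a state of finite value, a move to one of them is infinitely bad for the player who makes it, so the remaining values do not change. ∎

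## 5 0-isolated weighted timed games

We work in the arena of Lemma 12 and assume that the initial state belongs to it. We shall define the value by a formula of real addition of polynomial length.

### 5.1 Unfolding with a budget

A **position** is a configuration together with a **budget** $\beta\in\mathbb R$. Each move subtracts its weight from the budget. A position is **terminal** if it is at a goal or if $|\beta|>B$. In the **budget game**, Min wins if play stops at a terminal position with $\beta>0$. Max wins otherwise.

**Lemma 13.** *The value of a configuration $s$ is the supremum of the budgets $\beta$ such that Max wins from $(s,\beta)$.*

*Proof.* If $\mathsf{Val}(s)<\beta$, Min has a strategy whose worst-case weight is below $\beta$. Under it, the budget always exceeds the current value, so it never falls below $-B$. If the play has not stopped earlier with a budget above $B$, it reaches a goal with a positive budget. So Min wins.

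Conversely, suppose that Min wins from $(s,\beta)$. She stops either at a goal with a positive budget, or with a budget above $B$, which exceeds the current value. In the second case she continues with a nearly optimal strategy. Hence $\mathsf{Val}(s)\le\beta$. Since reachability games are determined, the lemma follows. ∎

The **kernel** consists of the edges that lie on a zero-cycle. Suppose that a play of the budget game uses a non-kernel edge twice. The part of the play from just before the first use to just before the second follows a cycle containing that edge. The two budgets therefore differ by at least $1$. So each non-kernel edge is used at most $2B+1$ times.

For sets $X,Y$ of positions, define $\Phi_Y(X)$ as follows.

- A terminal position belongs to it if $\beta\le0$.
- A non-terminal position of Max belongs to it if some move follows a kernel edge into $X$ or a non-kernel edge into $Y$.
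- A non-terminal position of Min belongs to it if every move does so.

Let $\Gamma(Y)$ be the greatest fixed point of $\Phi_Y$.

**Theorem 14.** *One can build in polynomial time a formula of real addition, with an extra predicate symbol $Y$, that defines $\Gamma(Y)$ for every semilinear set $Y$.*

We prove this in Section 5.3. First we derive the upper bounds from it.

*Proof of Theorem 1.* Let $Y_0$ be the set of all positions, and let $Y_{k+1}=\Gamma(Y_k)$. Then $Y_k$ is Max's winning set when he is also declared the winner as soon as $k$ non-kernel edges have been used. For some polynomial $k$, this extra rule never applies, and $Y_k$ is his winning set in the budget game.

By Theorem 14, every $Y_k$ is semilinear. To keep the formulas short, we use the classical device for merging occurrences of a predicate [12]. Let $\chi_k(p,i)$ say that $i\in\{0,1\}$ is the truth value of $p\in Y_k$.

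Theorem 14 gives a prenex formula $\mathbf Q\bar z\ \psi(Y(p_1),\dots,Y(p_m))$ for $\chi_{k+1}$ in terms of $Y=Y_k$. It is equivalent to
$$\mathbf Q\bar z\ \exists i_1\cdots i_m\Big[\psi(i_1=1,\dots,i_m=1)\ \wedge\ \forall p'\,\forall i'\Big(\bigvee_j(p'=p_j\wedge i'=i_j)\to\chi_k(p',i')\Big)\Big].$$
Here $\chi_k$ occurs once, so each level adds only polynomially many symbols.

By Lemma 13, the value is thus defined by a formula that can be built in polynomial time. Apply (RA1) to its comparison with the threshold, and (RA2) to the formula itself. With binary constants, $\|\mathcal G\|$ is at most exponential in the size of the input. ∎

### 5.2 Weights in the kernel

Every kernel edge lies on a cycle of kernel edges. The kernel therefore splits into strongly connected **components**. The first part of the next argument follows [8].

**Lemma 15.** *Every kernel path $\pi$ extends to a zero-cycle $\pi\pi'$. The weight of a run following $\pi$ is determined by its first valuation, and also by its last valuation.*

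*Proof.* Suppose that $\pi\pi'$ is a zero-cycle. Runs following $(\pi'\pi)^n=\pi'(\pi\pi')^{n-1}\pi$ have weights bounded independently of $n$. So $\pi'\pi$ is neither positive nor negative, and zero-cycles are closed under rotation.

Now let $\pi\pi'$ and $e\pi''$ be zero-cycles, where the edge $e$ starts at the end of $\pi$. Then $(e\pi'')(\pi'\pi)$ is a zero-cycle, and so is its rotation $\pi e\pi''\pi'$. The first claim follows by induction on the length of the path.

Given a last valuation $\nu$, fix a run following $\pi'$ that starts at $\nu$. Every run following $\pi$ and ending at $\nu$ has the opposite weight. For a first valuation, fix a run following $\pi'$ that ends there, and use the zero-cycle $\pi'\pi$. ∎

The **circular clock difference** of a valuation is $\Delta=(y-x)\bmod1\in[0,1)$. On a given cell, either $\Delta$ is identically $0$ or it ranges over $(0,1)$. Fixing $\Delta$ gives a **slice** of the cell.

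A cell is **thin** if some clock is an integer on it. Its slices are then points. Otherwise it is **thick**, and its slices are open diagonal segments, ordered by time.

An edge is **free** if its cell $r''$ is thick and it resets exactly one clock. An edge that is not free either preserves $\Delta$ or leads to an integer point.

**Lemma 16.**

- *(a) If a kernel edge leaves $(\ell,r)$ through $r''$ and $w(\ell)\ne0$, then $r$ and $r''$ are thin.*
- *(b) In a component without free edges, every edge preserves $\Delta$, and its weight depends only on $\Delta$.*
- *(c) In a component with a free edge, every edge has a constant integer weight.*

*Proof.* (a) If $r''$ were thick, two moves with the same first valuation would have different delays. If $r$ were thick, two moves with the same last valuation would have different delays. Both contradict Lemma 15.

It follows that a kernel edge either has rate $0$ at its source, or has a delay of one of the forms $i$, $i+\Delta$, $i-\Delta$, for a fixed integer $i$.

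(b) Without free edges, the value $\Delta=0$ is never left. By strong connectivity, either all cells of the component have $\Delta=0$ or none has. In both cases $\Delta$ is preserved, and the statement about weights follows from the form of the delays.

(c) We need only consider an edge $e$ whose source has a non-zero rate and $\Delta\ne0$. Let $\pi$ be a shortest path in the component that begins with a free edge and ends at the source of $e$. Its other edges are not free, and they preserve $\Delta$ because $\pi$ ends with $\Delta\neq0$.

From a fixed first valuation, runs following $\pi$ therefore reach infinitely many values of $\Delta$. By Lemma 15, all these runs have the same weight, and so do their extensions by $e$. So the delay of $e$ does not depend on $\Delta$, and it is an integer. ∎

By (a), a thick state that has a kernel edge has rate $0$. Any move from a point of one of its slices is then available, at the same cost, from all earlier points of that slice. This gives the following property, for every $X$ and every fixed budget.

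> $(**)$ At such a state, $\Phi_Y(X)$ meets each slice in an initial segment if the state belongs to Max, and in a final segment if it belongs to Min.

These segments may be empty or the whole slice.

### 5.3 Defining the kernel game in real addition

*Proof of Theorem 14.* A position $p$ belongs to $\Gamma(Y)$ exactly when there is a set $X$ with $p\in X\subseteq\Phi_Y(X)$. Call such a set a *certificate*.

We give a formula of polynomial length, using $Y$ and polynomially many real parameters, that describes a family of sets. This family will contain a certificate for every $p\in\Gamma(Y)$. That suffices: the required formula quantifies over the parameters and checks that $p\in X\subseteq\Phi_Y(X)$.

Let $p\in\Gamma(Y)$ have budget $\beta_0$. If $p$ is terminal, or if its state has no kernel edge, then $\{p\}$ is a certificate. Otherwise, consider the component of its state.

#### Components without free edges

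By Lemma 16(b), kernel moves from $p$ keep $\Delta$ fixed. The weight of a kernel path is then a single number.

Let $\pi_1$ and $\pi_2$ be kernel paths from the state of $p$ to the same state. Extend $\pi_1$ to a zero-cycle $\pi_1\pi'$. The weights of $\pi_2$ and $\pi_1$ differ by the weight of a run following the cycle $\pi_2\pi'$. By 0-isolation, they are equal or at least $1$ apart.

Reachable budgets lie in $[-B-W,B+W]$, so kernel moves from $p$ reach each state with at most $2B+2W+1$ budgets. Restrict $\Gamma(Y)$ to these pairs (state, budget) and to the given $\Delta$. The result is a certificate. By $(**)$ it is a union of polynomially many points and segments, which we list as parameters.

#### Components with a free edge

A **node** is a state of the component together with a budget $\beta_0+j$, where $j$ is an integer and $|j|\le2B+W$. By Lemma 16(c), each kernel edge takes a non-terminal node to a node. We show that the restriction of $\Gamma(Y)$ to the nodes, which is a certificate, is definable with few parameters.

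Let $X^0$ contain all positions at nodes, and let $X^{i+1}$ be the restriction of $\Phi_Y(X^i)$ to the nodes. This is a decreasing sequence of semilinear sets, each with the shape described in $(**)$. At a non-terminal node $v$ of Max,
$$X^{i+1}_v=E_v\cup\bigcup_e T_e(X^i).\tag{2}$$
Here $e$ ranges over the kernel edges leaving $v$. The set $E_v$ contains the valuations with some non-kernel move into $Y$. The set $T_e(X)$ contains those with some move along $e$ into $X$.

At a node of Min, replace "some" by "every" and unions by intersections. At a terminal node, $X^{i+1}_v=E_v$ is the whole cell or empty, according to the budget.

For a semilinear subset of a cell and a value $\Delta$, we define two **bits**. The bit $\mathsf{first}$ says whether the set contains all points of the slice sufficiently near its beginning. The bit $\mathsf{last}$ says the same for its end. On a thin cell, both bits are just membership. Bits are piecewise constant in $\Delta$, and they commute with finite unions and intersections.

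**Step 1: the bits of $X^{i+1}$ are determined by those of $X^i$.** Let $e$ go from a node $v$, with cell $r$, through $r''$ to a node $v'$. "Quantified" below means existentially if $v$ belongs to Max, and universally if it belongs to Min.

1. *The cell $r''$ is thin, or both clocks are reset.* The successor is a single point of a thin cell. Membership in $T_e$ is the bit of $v'$ at $\Delta$ or at $0$.

2. *The cell $r''$ is thick and no clock is reset.*
   - If $r''\ne r$, the successors form a whole slice. By $(**)$, membership in $T_e$ is $\mathsf{first}\vee\mathsf{last}$ of $v'$ at $\Delta$ for Max, and $\mathsf{first}\wedge\mathsf{last}$ for Min.
   - If $r''=r$ and the two nodes have different owners, then by $(**)$ membership in $T_e$ is the bit $\mathsf{last}$ of $v'$ at $\Delta$.
   - If $r''=r$ and they have the same owner, then $T_e(X^i)=X^i_{v'}$. We call such an edge **idle**.

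3. *The edge is free.* The target cell is thin. As the valuation before the reset runs through a slice of $r''$, the new difference $\Delta'$ runs monotonically through an interval $J$. This interval is $(0,\Delta)$ or $(\Delta,1)$ if $\Delta\neq0$, and it is $(0,1)$ if $\Delta=0$.
   - If $r''\ne r$, membership in $T_e$ is the bit of $v'$, quantified over $J$.
   - If $r''=r$, it is that bit quantified over the part of $J$ still reachable. The bit $\mathsf{first}$ of $T_e$ is then obtained by quantifying over all of $J$. The bit $\mathsf{last}$ is a one-sided limit of the bit of $v'$ at an endpoint of $J$.

By (2), each bit of $X^{i+1}$ at $\Delta$ is a monotone Boolean combination of a bit of $E_v$ and of terms of two kinds.

- A **local** term is a bit of $X^i$ at $\Delta$, or a one-sided limit of such a bit at $\Delta$.
- A **remote** term is a bit of $X^i$ at $0$, a one-sided limit of a bit at $0$ or $1$, or a bit quantified over $(0,\Delta)$, $(\Delta,1)$ or $(0,1)$.

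Moreover, for every edge that is not idle, the whole set $T_e(X^i)$ is defined from the bits of $X^i$ by a short monotone formula.

**Step 2: the sequence stabilises.** Choose finitely many points of $[0,1]$, including $0$ and $1$, between which all bits of all the sets $E_v$ are constant. By Step 1 and induction, all bits of every $X^i$ are constant between the same points. The bits decrease with $i$, so they are eventually fixed.

From then on, the sets $T_e$ for non-idle edges are fixed. At each valuation $\nu$, equation (2) becomes a fixed monotone Boolean recurrence for the truth values of $\nu\in X^i_v$. These truth values decrease, so they stabilise after at most as many further steps as there are nodes.

Hence $X^i$ is eventually equal to a semilinear set $X^\infty$. This set is the restriction of $\Gamma(Y)$ to the nodes.

**Step 3: the limit is definable with few parameters.** As a function of $\Delta\in(0,1)$, each remote term of $X^\infty$ is monotone. It is therefore the indicator function of an interval. We take as parameters $\beta_0$, these polynomially many intervals, and the bits of $X^\infty$ at $\Delta=0$.

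For $\Delta\in(0,1)$, form a Boolean system whose unknowns are the bits at $\Delta$, their left limits and their right limits. Its equations are those of Step 1, together with their left and right limits. In a one-sided limit of an equation, every local term becomes the limit of a bit on that same side. Remote terms and their limits are read from the parameters. The bits of the sets $E_v$ and their limits are definable from $Y$. The system has polynomial size.

The bits of $X^\infty$ and their limits solve this system. Conversely, every solution lies below the corresponding bits and limits of every $X^i$. This follows by induction on $i$, because the equations are monotone and the remote terms of $X^\infty$ lie below those of $X^i$. So $X^\infty$ gives the greatest solution. A bit of $X^\infty$ is therefore true exactly when some solution makes it true, which is expressed by a formula of polynomial length.

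Finally, fix a valuation $\nu$. Regard (2) as a Boolean system for the truth values of $\nu\in X_v$, with the non-idle terms evaluated from the bits of $X^\infty$ just defined. The same induction shows that $X^\infty$ gives its greatest solution. Thus $\nu\in X^\infty_v$ is also expressed by a formula of polynomial length. This describes the required certificate. ∎

Acyclic games are divergent, divergent games are almost divergent, and almost divergent games are 0-isolated. Theorems 1 and 2 therefore give all the bold entries of Figure 1.
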